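\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Whitehead's problem for Torelli groups}
\author{Claude}
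\date{Autonomous unpublished manuscript}

\begin{abstract}
Whitehead's algorithm decides whether two lists of elements of a free group
differ by an automorphism. We solve the same problem for the Torelli subgroup
$\IA_n$ of $\Aut(F_n)$, for every term of its Andreadakis--Johnson filtration
and for every term of its lower central series. The algorithm for the
filtration works in any torsion-free hyperbolic group, and so decides whether
two systems of closed curves on a surface differ by an element of a given
Johnson subgroup. We also show that the stabilizer of a list acts on first
homology through an arithmetic group.
\end{abstract}

\maketitle

\section{Introduction}

The Torelli group $\IA_n$ consists of the automorphisms of the free group $F_n$
which act trivially on homology. It was shown to be finitely generated by Magnus
\cite{mag}, and it is the first term of a filtration of $\Aut(F_n)$ introduced
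by Andreadakis \cite{a}.

The filtration makes sense for any group $G$. Its $c$th term $\IA(G,c)$ is the
kernel of the action of $\Aut(G)$ on the largest nilpotent quotient of $G$ of
class at most $c$. When $G$ is the fundamental group of a surface, one obtains
from it the Johnson filtration of the mapping class group (see
Section~\ref{groups}).

{\em Whitehead's problem} for a subgroup $N$ of $\Aut(G)$ asks for an algorithm
which decides whether some element of $N$ carries one given list of elements, or
of conjugacy classes, to another. For the full automorphism group it was solved
by Whitehead \cite{w} in free groups, by Levitt and Vogtmann \cite{lv} in
surface groups and by Dahmani and Guirardel \cite{dg} in hyperbolic groups (see
also \cite{bv}). For proper subgroups the problem goes under the name of orbit
decidability \cite{v}. Bogopolski, Martino and Ventura \cite{bmv} showed that it
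governs the conjugacy problem in extensions of free groups, and gave examples of
both solvable and unsolvable cases.

Less is known for Torelli groups. On surfaces, the orbits of {\em simple} closed
curves were described by Johnson \cite{j} for the Torelli group and by Church
\cite{c} for the next term of the filtration. To our knowledge, no algorithm was
available for $\IA_n$ for any $n\ge 3$. Whitehead's own method does not carry
over. As McCool \cite{mc} showed, reducing lengths with a finite set of moves
leads to finite generating sets for stabilizers. But the stabilizer of
$[x_1,x_2][x_3,x_4]$ in $\IA_4$ maps onto the Torelli group of genus two, which
is not finitely generated \cite{mm}.

Here we solve Whitehead's problem for $\IA(G,c)$, for all $c$ and all
torsion-free hyperbolic groups $G$ (Theorem~\ref{main}). The same theorem covers
the lower central series of $\IA_n$. It also covers the subgroups obtained by
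fixing a tensor on the homology of $G$, such as a few homology classes or a
symplectic form. We give no bound on the running time.

Theorem~\ref{arith} says that the stabilizer of a list of elements and conjugacy
classes acts on $H_1(G;\Q)$ through an arithmetic group. The classical examples
are $\GL_n(\Z)$, for the empty list in $F_n$, and $\Sp_{2g}(\Z)$, for the
boundary word of a surface. Arithmeticity theorems in another direction, for the
action on the homology of finite covers, are due to Looijenga \cite{lo} and to
Grunewald and Lubotzky \cite{grl}.

The automorphisms carrying one list to another form a coset of a stabilizer $S$,
so our task is to decide membership in $S\cdot\IA(G,c)$. Already for $c=1$ this
is a membership problem for a finitely generated group of integer matrices, and
such problems are unsolvable in general \cite{mi}. We use the description of $S$
due to Sela \cite{se}, Levitt \cite{le} and Guirardel and Levitt \cite{gl}. Up
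to finite index, $S$ is glued together from automorphisms of pieces of $G$ which
fix the boundaries of the pieces. These automorphisms can be chosen independently
of one another, which rules out the fiber products responsible for
unsolvability. What remains is a finite sequence of problems in finitely
generated abelian groups.

Section~\ref{groups} introduces the filtration. In Section~\ref{patterns} we
state the two theorems and draw some consequences. Section~\ref{flagsec} puts the
homological action of a stabilizer in block triangular form, and
Section~\ref{arithsec} deduces that it is arithmetic. The membership problem is
solved in Section~\ref{membersec}, and Section~\ref{algsec} assembles the
algorithms.

\section{The groups $\IA(G,c)$}\label{groups}

Throughout, $G$ is a torsion-free hyperbolic group given by a finite
presentation. An automorphism is given by the images of the generators. As the
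word problem in $G$ is solvable, we can compose, invert and compare
automorphisms.

Let $\gamma_1G=G$ and $\gamma_{c+1}G=[G,\gamma_cG]$. For $c\ge1$, define
$$\IA(G,c):=\ker\big(\Aut(G)\to\Aut(G/\gamma_{c+1}G)\big).$$
We write $\IA(G)$ for $\IA(G,1)$, so that $\IA_n=\IA(F_n)$. Let $T$ be the
torsion subgroup of $H_1(G;\Z)$ and fix a basis of $H_1(G;\Z)/T\cong\Z^n$. The
matrix of $\phi\in\Aut(G)$ in this basis is denoted $\bar\phi\in\GL_n(\Z)$.

\begin{defn}
Let $A$ be a subgroup of $\Aut(G)$ or of $\GL_n(\Z)$. An {\em abelian step} in
$A$ is a pair $N\ge N'$ of normal subgroups of $A$, together with a presentation
of a finitely generated abelian group $B$ and an algorithm which evaluates a
homomorphism $\tau:N\to B$ with kernel $N'$.
\end{defn}

We do not ask that $\tau$ be onto, nor that its image be known.

\begin{prop}\label{johnson}
The pair $\IA(G,c)\ge\IA(G,c+1)$ is an abelian step in $\Aut(G)$, which can be
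computed from $c$ and the presentation of $G$.
\end{prop}

\begin{proof}
This is the Johnson homomorphism. Let $C=\gamma_{c+1}G/\gamma_{c+2}G$ and
$B=\Hom(H_1(G;\Z),C)$. For $\phi\in\IA(G,c)$, let $\tau(\phi)$ send $x$ to the
class of $x^{-1}\phi(x)$. This is an element of $B$ because $C$ is central in
$G/\gamma_{c+2}G$. The map $\tau$ is a homomorphism because $\IA(G)$ acts
trivially on $C$, and its kernel is $\IA(G,c+1)$. The nilpotent quotient
algorithm \cite[Chapter~11]{si} computes $C$, and the class in $C$ of an element
of $\gamma_{c+1}G$.
\end{proof}

The relation with surfaces is as follows (see \cite{fm}). The mapping class group
of an orientable surface of genus $g\ge1$ with one boundary component is the
stabilizer in $\Aut(F_{2g})$ of the boundary word
$$\partial=[x_1,x_2]\cdots[x_{2g-1},x_{2g}].$$
Its $c$th {\em Johnson subgroup} is its intersection with $\IA(F_{2g},c)$. For a
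closed orientable surface $\Si$ of genus $g\ge2$, the $c$th Johnson subgroup is
the image of $\IA(\pi_1\Si,c)$ in $\Out(\pi_1\Si)$. In both cases $c=1$ gives the
Torelli group.

\section{Patterns}\label{patterns}

We treat elements and conjugacy classes at the same time.

\begin{defn}
A {\em pattern} in $G$ is a finite list $U=(U_0;U_1,\dots,U_m)$ of finite tuples
of elements of $G$. For two patterns $U,V$ and $\phi\in\Aut(G)$, we write
$\phi U=V$ if $\phi(U_0)=V_0$ and there are $g_1,\dots,g_m\in G$ with
$\phi(U_j)=g_jV_jg_j^{-1}$ for $1\le j\le m$.
\end{defn}

A list of elements is a pattern with $m=0$. A list of conjugacy classes is a
pattern in which $U_0$ is empty and the other tuples have length one. Put
$$S_U:=\{\phi\in\Aut(G)\ |\ \phi U=U\}\qquad\textrm{and}\qquad
\La_U:=\{\bar\phi\ |\ \phi\in S_U\}\le\GL_n(\Z).$$

\begin{prop}[Dahmani--Guirardel]\label{DG}
There is an algorithm which, given $G$, $U$ and $V$, decides whether $\psi U=V$
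for some $\psi\in\Aut(G)$, finds such a $\psi$ if there is one, and computes a
finite generating set for $S_U$.
\end{prop}

\begin{proof}
When every tuple is taken up to conjugation, this is the solution of the extended
isomorphism problem for hyperbolic groups with marked peripheral structure
\cite[Theorem~8.1]{dg}. Apply it with $U_0$ and $V_0$ also taken up to
conjugation. A search gives an inner automorphism which corrects $\psi$ so that
$\psi(U_0)=V_0$. Correcting the generators of the stabilizer in the same way, we
get elements of $S_U$ which generate it modulo $S_U\cap\Inn(G)$. This last group
is the image of the centralizer of $U_0$. The centralizer is $G$, the trivial
group, or the maximal cyclic subgroup containing a nontrivial entry of $U_0$, and
it can be computed \cite[Section~2]{dg}.
\end{proof}

For a list of elements or a list of conjugacy classes in a free group, the
proposition goes back to Whitehead \cite{w} and McCool \cite{mc}.

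Our results are the two theorems below. Their proofs occupy
Sections~\ref{flagsec} to~\ref{algsec}.

\begin{thm}\label{main}
Let $G$ be a torsion-free hyperbolic group.
\begin{enumerate}
\item There is an algorithm which, given a presentation of $G$, an integer
$c\ge1$ and patterns $U,V$, decides whether $\phi U=V$ for some
$\phi\in\IA(G,c)$.
\item Let $N\le\IA(G)$ be a normal subgroup of $\Aut(G)$ with $\IA(G)/N$
polycyclic. There is an algorithm which, given patterns $U,V$, decides whether
$\phi U=V$ for some $\phi\in N$.
\item There is an algorithm which, given a presentation of $G$, patterns $U,V$, a
morphism of algebraic groups $\rho:\GL_n\to\GL_d$ over $\Q$ and vectors
$p,q\in\Q^d$, decides whether some $\phi\in\Aut(G)$ satisfies both $\phi U=V$ and
$\rho(\bar\phi)p=q$.
\end{enumerate}
\end{thm}

A subgroup of $\GL_n(\Z)$ is {\em arithmetic} if it has finite index in the
intersection of its Zariski closure with $\GL_n(\Z)$.

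\begin{thm}\label{arith}
For every pattern $U$ in a torsion-free hyperbolic group, $\La_U$ is arithmetic.
\end{thm}

We first record what Theorem~\ref{main} gives for free groups and surfaces.

\begin{cor}
\begin{enumerate}
\item Whitehead's problem is solvable for $\IA_n$, for each term of the
Andreadakis filtration, and for each term of the lower central series of $\IA_n$.
\item Let $\Si$ be a compact orientable surface of negative Euler characteristic
with at most one boundary component. Given $c$ and two finite lists of oriented
closed curves on $\Si$, not necessarily simple, one can decide whether an element
of the $c$th Johnson subgroup carries the first list to the second up to free
homotopy.
\item If $F_k\to\Aut(F_n)$ has image $\IA_n$, then $F_n\rtimes F_k$ has solvable
conjugacy problem.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use Theorem~\ref{main}(1) for the filtration and Theorem~\ref{main}(2)
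for the lower central series. The nilpotent quotients of $\IA_n$ are polycyclic
because $\IA_n$ is finitely generated \cite{mag}.

For (2), take $G=\pi_1\Si$ and let $U_1,\dots,U_m$ and $V_1,\dots,V_m$ represent
the curves. Take $U_0=V_0=(\partial)$ if $\Si$ has boundary, and take $U_0$ and
$V_0$ empty otherwise.

By \cite{bmv}, the conjugacy problem in $F_n\rtimes F_k$ is solvable exactly when
one can decide whether two conjugacy classes of $F_n$ lie in the same orbit of
$F_k$. So (3) follows from (1).
\end{proof}

\section{Block triangular form of $\La_U$}\label{flagsec}

Call a group of $d\times d$ matrices {\em classical} if it is one of the
following:
\begin{itemize}
\item the trivial group;
\item $\Sp_d(\Z)$, with $d$ even;
\item a subgroup of finite index of $\GL_d(\Z)$ which contains $-I$, and which is
all of $\GL_d(\Z)$ if $d\le2$.
\end{itemize}
For a block upper triangular matrix $\lambda$, we denote by $\delta(\lambda)$ the
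list of its diagonal blocks.

\begin{thm}\label{flag}
There are a subgroup $\La^1\le\La_U$ of finite index and a basis of $H_1(G;\Q)$
in which $\La^1$ is block upper triangular, with
$$\delta(\La^1)=\Ga_1\times\dots\times\Ga_k$$
for some classical groups $\Ga_i$, one for each diagonal block.
\end{thm}

The point is that $\delta(\La^1)$ is the whole product. Most of the blocks come
from surfaces. For a compact connected surface $\Si$, let $\hat\Si$ be the closed
surface obtained by capping the boundary with discs. Let $\Mod(\Si)$ be the group
of isotopy classes of homeomorphisms which are the identity on the boundary, and
which preserve the orientation if $\Si$ is orientable.

\begin{lem}\label{surface}
In a suitable basis, $\Mod(\Si)$ acts on $H_1(\hat\Si;\Q)$ through a classical
group.
\end{lem}

\begin{proof}
The map $\Mod(\Si)\to\Mod(\hat\Si)$ is onto, since a homeomorphism of $\hat\Si$
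can be isotoped to be the identity on the capping discs. (In the non-orientable
case, the orientation of a disc is corrected by sliding it along a one-sided
curve.) If $\hat\Si$ is orientable of genus $g$, the image is $\Sp_{2g}(\Z)$
\cite[Theorem~6.4]{fm}.

Suppose that $\hat\Si$ is non-orientable, with
$H_1(\hat\Si;\Z)\cong\Z^d\oplus\Z/2$. An automorphism of this group is induced by
a homeomorphism if and only if it preserves the mod $2$ intersection form
\cite{mp,gp}. Such automorphisms form a subgroup of finite index containing $-1$,
and hence so do their images in $\GL_d(\Z)$. This settles all cases except $d=2$.
In that case $\hat\Si$ is the connected sum of a torus and a projective plane,
and $A\oplus1$ preserves the form for every $A\in\GL_2(\Z)$.
\end{proof}

Let $K$ be a torsion-free hyperbolic group and $\cH$ a finite family of
nontrivial finitely generated subgroups. Let $M(K,\cH)\le\Out(K)$ consist of the
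classes of automorphisms which agree on each member of $\cH$ with some inner
automorphism. We say that $K$ is {\em one-ended relative to $\cH$} if it has no
nontrivial splitting over the trivial group in which all members of $\cH$ are
elliptic. We need the following consequence of JSJ theory. It is due to Sela
\cite{se} and Levitt \cite{le} when $\cH$ is empty, and to Guirardel and Levitt
\cite[Section~4]{gl} in general.

\begin{thm}\label{JSJ}
Suppose that $K$ is not cyclic and is one-ended relative to $\cH$. Then $K$ is
the fundamental group of a finite graph of groups with cyclic edge groups, and
with a distinguished set of {\em surface vertices}, such that the following hold.
\begin{enumerate}
\item The group $K_v$ of a surface vertex is the fundamental group of a compact
surface $\Si_v$, and the incident edge groups are conjugate in $K_v$ into
boundary subgroups.
\item Each member of $\cH$ is conjugate into the group of a non-surface vertex or
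into a boundary subgroup of some $\Si_v$.
\item Let $M^1(K,\cH)$ consist of the elements of $M(K,\cH)$ which preserve the
Bass--Serre tree, act trivially on the quotient graph, and act up to conjugation
as the identity on each non-surface vertex group and as an element of
$\Mod(\Si_v)$ on each surface vertex group. Then $M^1(K,\cH)$ has finite index in
$M(K,\cH)$.
\end{enumerate}
\end{thm}

If $K\cong\Z$ and $\cH$ is nonempty, then $M(K,\cH)$ is trivial and the same
conclusions hold for the graph with a single non-surface vertex. We include this
case from now on.

\begin{lem}\label{oneended}
There are $M^1(K,\cH)$-invariant subspaces $X\subseteq Y\subseteq H_1(K;\Q)$ such
that the action is trivial on $X$ and on $H_1(K;\Q)/Y$, and
$$Y/X\cong\bigoplus_v H_1(\hat\Si_v;\Q),$$
the sum being over the surface vertices. The image of $M^1(K,\cH)$ in $\GL(Y/X)$
is the product of the images of the groups $\Mod(\Si_v)$.
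\end{lem}

\begin{proof}
Let $\Delta$ be the underlying graph. With rational coefficients, there is an
exact sequence
$$\bigoplus_e H_1(K_e)\to\bigoplus_v H_1(K_v)\to H_1(K)\to H_1(\Delta)\to0,$$
where $v$ now runs over all the vertices. Let $D\subseteq\bigoplus_vH_1(K_v)$ be
spanned by the non-surface summands and by the boundary curves of the surfaces.
Let $X$ be the image of $D$ in $H_1(K)$, and let $Y$ be the image of
$\bigoplus_vH_1(K_v)$. By Theorem~\ref{JSJ}(1), the first map of the sequence
takes its values in $D$. Hence $Y/X\cong(\bigoplus_vH_1(K_v))/D$, which is the
required sum.

By Theorem~\ref{JSJ}(3), the group $M^1(K,\cH)$ acts trivially on $X$ and on
$H_1(K)/Y=H_1(\Delta)$, and it acts on each summand of $Y/X$ through
$\Mod(\Si_v)$.

Conversely, choose an element of $\Mod(\Si_v)$ for each surface vertex. Realize
the graph of groups by a graph of spaces in which the surface vertex spaces are
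the $\Si_v$, with the edge spaces attached along their boundaries. The chosen
homeomorphisms fix these boundaries pointwise, so they extend by the identity to
the whole space. By Theorem~\ref{JSJ}(2), the resulting outer automorphism lies
in $M(K,\cH)$, and hence in $M^1(K,\cH)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}]
Let $\cH$ be the family of subgroups generated by the tuples $U_0,\dots,U_m$,
with the trivial ones left out. The image of $S_U$ in $\Out(G)$ is
$M:=M(G,\cH)$, so $\La_U$ is the image of $M$ in $\GL_n(\Z)$.

Take a Grushko decomposition
$$G=G_1*\dots*G_s*F_r$$
relative to $\cH$. Thus each member of $\cH$ can be replaced by a conjugate lying
in some $G_i$. This gives a family $\cH_i$ in $G_i$ relative to which $G_i$ is
one-ended, and $\cH_i$ is nonempty if $G_i\cong\Z$. The $G_i$ are torsion-free
hyperbolic groups. Their conjugacy classes do not depend on the decomposition, so
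they are permuted by $M$.

An element of $M$ which fixes the conjugacy class of $G_i$ has a representative
preserving $G_i$. As $G_i$ is malnormal, restriction gives a well-defined element
of $M(G_i,\cH_i)$. Let $M^1\le M$ consist of the elements which, for every $i$,
fix the class of $G_i$ and restrict to an element of $M^1(G_i,\cH_i)$. This is a
subgroup of finite index, and we let $\La^1$ be its image in $\La_U$. The
homomorphism
\begin{equation}\label{onto}
M^1\to M^1(G_1,\cH_1)\times\dots\times M^1(G_s,\cH_s)\times\GL_r(\Z),
\end{equation}
whose last component is the action on $H_1(G)/\bigoplus_iH_1(G_i)$, is onto.
Indeed, automorphisms of the free factors can be combined into an automorphism of
the free product.

Let $X_i\subseteq Y_i\subseteq H_1(G_i;\Q)$ be given by Lemma~\ref{oneended}.
Then $\La^1$ preserves the flag
$$0\ \subseteq\ \bigoplus_iX_i\ \subseteq\ \bigoplus_iY_i\ \subseteq\
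\bigoplus_iH_1(G_i;\Q)\ \subseteq\ H_1(G;\Q).$$
It acts trivially on the first and third successive quotients. The second is the
sum of the spaces $H_1(\hat\Si_v;\Q)$ over the surface vertices of all the $G_i$,
and we take each summand as a block. The fourth is $\Q^r$. By
Lemma~\ref{oneended} and the surjectivity of \eqref{onto}, the group
$\delta(\La^1)$ is the product of $\GL_r(\Z)$ and of the images of the
$\Mod(\Si_v)$. These are classical by Lemma~\ref{surface}.
\end{proof}

\section{Arithmeticity of $\La_U$}\label{arithsec}

Theorem~\ref{flag} accounts for the diagonal blocks. To prove
Theorem~\ref{arith}, it remains to show that $\La^1$ has as many elements above
the diagonal as its Zariski closure allows. Write
$\Ga=\Ga_1\times\dots\times\Ga_k$, and let $E_i$ be the complex vector space on
which the $i$th block acts.

\begin{lem}\label{H1}
Let $W$ be a finite-dimensional complex representation of $\Ga$. Suppose that
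each composition factor of $W$ is a subquotient of $\Hom(E_j,E_i)$ for some
$i\ne j$. Then $H^1(\Ga;W)=0$.
\end{lem}

\begin{proof}
By the long exact sequence, we may assume that $W$ is itself a subquotient of
$\Hom(E_j,E_i)$.

Suppose that one of $\Ga_i$ and $\Ga_j$ is nontrivial. Let $z\in\Ga$ be $-I$ in
that factor and $I$ in all the others. Then $z$ is central and acts on $W$ by
$-1$. For a cocycle $b$, the equation $b(z\gamma)=b(\gamma z)$ gives
$2b(\gamma)=b(z)-\gamma b(z)$, so $b$ is a coboundary.

Otherwise $\Ga$ acts trivially, and $H^1(\Ga;W)=\Hom(\Ga,W)$. This vanishes
because classical groups have finite abelianization. For $\Sp_d(\Z)$ and
$\GL_d(\Z)$ this is standard, and for subgroups of finite index of $\GL_d(\Z)$
with $d\ge3$ it follows from property (T) \cite{k}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
It is enough to show that $\La^1$ is arithmetic. Let $\bG$ be its Zariski closure
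in $\GL_n(\C)$. It is defined over $\Q$, and it is block upper triangular in the
basis of Theorem~\ref{flag}. The group $\bR=\delta(\bG)$ is the Zariski closure
of $\Ga$. It is a product of symplectic groups and of groups of matrices of
determinant $\pm1$, so it is reductive. The kernel $\bN$ of $\delta:\bG\to\bR$ is
unipotent.

Let $\bN_0$ be the Zariski closure of $\La^1\cap\bN$, a normal subgroup of $\bG$.
We claim that $\bN_0=\bN$. Consider the vector group
$$W=\bN/\bN_0[\bN,\bN].$$
As a representation of $\bG$, it is a quotient of the Lie algebra of $\bN$, and
hence a subquotient of the space of strictly block upper triangular matrices. The
action on $W$ factors through $\bR$, and Lemma~\ref{H1} gives $H^1(\Ga;W)=0$.

By the Levi decomposition \cite{mo}, we have
$\bG/\bN_0[\bN,\bN]\cong W\rtimes\bR$. The image of $\La^1$ in this group meets
$W$ trivially, by the definition of $\bN_0$. So it is the graph of a cocycle
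$\Ga\to W$. As the cocycle is a coboundary, the image lies in a conjugate of
$\bR$. But it is Zariski dense, so $W=0$. Thus $\bN=\bN_0[\bN,\bN]$, and the
claim follows because $\bN$ is nilpotent.

Put $\bG_\Z=\bG\cap\GL_n(\Z)$, using the original basis of Section~\ref{groups}.
A discrete Zariski dense subgroup of a real unipotent group is cocompact
\cite[Theorem~2.1]{r}. Hence $\La^1\cap\bN$ has finite index in the discrete
group $\bG_\Z\cap\bN$. On the other hand, $\delta(\bG_\Z)$ is a subgroup of
$\bR(\Q)$ which preserves a lattice in each block. So it lies in a group
commensurable with $\Ga$, and $\Ga=\delta(\La^1)$ has finite index in it.
Therefore $\La^1$ has finite index in $\bG_\Z$.
\end{proof}

\section{Membership}\label{membersec}

\begin{thm}\label{member}
Given $G$ and a pattern $U$, one can decide
\begin{enumerate}
\item whether a given matrix of $\GL_n(\Z)$ lies in $\La_U$;
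\item whether a given automorphism lies in $S_UN$, where $N$ is the last term of
a given chain of abelian steps $\IA(G)=N_0\ge N_1\ge\dots\ge N_l=N$ in $\Aut(G)$.
\end{enumerate}
\end{thm}

We descend one abelian step at a time, carrying a presentation along. This is the
usual way of computing in polycyclic groups (compare \cite{si}), except that our
top quotient is not polycyclic.

\begin{defn}
Let $A$ be a subgroup of $\Aut(G)$ or of $\GL_n(\Z)$, let
$S=\langle s_1,\dots,s_h\rangle\le A$, and let $N$ be a normal subgroup of $A$.
We say that $S$ is {\em known modulo $N$} if we have
\begin{enumerate}
\item a finite presentation of $SN/N$ on the generators $s_1,\dots,s_h$, and
\item an algorithm which decides whether a given $a\in A$ lies in $SN$, and if so
returns a word $w$ in the $s_i$ with $w^{-1}a\in N$.
\end{enumerate}
\end{defn}

\begin{lem}\label{step}
Let $N\ge N'$ be an abelian step in $A$. If $S$ is known modulo $N$, then it is
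known modulo $N'$, and the passage from one to the other is effective.
\end{lem}

\begin{proof}
Let $\tau:N\to B$ be the homomorphism of the step, and let $R$ be the set of
relators of $SN/N$. As elements of $S$, they generate $S\cap N$ as a normal
subgroup. Let $R_j$ be the finite set of words $wrw^{-1}$ with $r\in R$ and $w$
of length at most $j$, and let $B_j\le B$ be generated by $\tau(R_j)$.

The group $S$ acts by conjugation on $\tau(N)\cong N/N'$, and $B_{j+1}$ is
generated by $B_j$ and its images under the $s_i^{\pm1}$. So if $B_{j+1}=B_j$,
then $B_j$ is invariant and equal to $\tau(S\cap N)$. Such a $j$ exists because
$B$ is finitely generated, and we can find one by linear algebra over $\Z$. Write
$R_j=\{t_1,\dots,t_u\}$.

Now let $a\in A$. If $a\notin SN$, then $a\notin SN'$. Otherwise we get a word
$w$ with $w^{-1}a\in N$, and $a\in SN'$ if and only if $\tau(w^{-1}a)\in B_j$. We
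can test this, and in the positive case write $\tau(w^{-1}a)$ in terms of the
$\tau(t_i)$. This gives (2).

For (1), take the following relations, all written as words in the $s_i$:
\begin{itemize}
\item the relations of a finite group presentation of $B_j$ on the generators
$t_1,\dots,t_u$;
\item for each $s=s_i^{\pm1}$ and each $t\in R_j$, a relation expressing
$sts^{-1}$ modulo $N'$ as a word in $t_1,\dots,t_u$.
\end{itemize}
They can be computed, and they define a group $\tilde S$ which maps onto
$SN'/N'$. The subgroup $\tilde B$ of $\tilde S$ generated by the $t_i$ is normal
by the second family of relations. It maps injectively to $SN'/N'$ by the first.
As $R\subseteq R_j$, the quotient $\tilde S/\tilde B$ maps isomorphically to
$SN/N$. Hence $\tilde S\to SN'/N'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{member}]
We prove (2). There is no need to compute the decompositions of
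Section~\ref{flagsec}, as we can search for the block form directly.

A {\em frame} consists of a matrix $g\in\GL_n(\Q)$, a decomposition
$n=d_1+\dots+d_k$, and for each $i$ a group $L_i$ which is trivial,
$\Sp_{d_i}(\Z)$ or $\GL_{d_i}(\Z)$. Given a frame, let
$L=L_1\times\dots\times L_k$, and let $P$ be the group of block upper triangular
integer matrices $\lambda$ with $\delta(\lambda)\in L$. Define
$$A:=\{\phi\in\Aut(G)\ |\ g\bar\phi g^{-1}\in P\ \textrm{and $\phi$ acts
trivially on $T$}\}$$
and $S:=S_U\cap A$. The group $A$ contains $\IA(G)$, and membership in $A$ is
decidable. We also write $\delta$ for the homomorphism $A\to L$ sending $\phi$ to
$\delta(g\bar\phi g^{-1})$.

Call the frame {\em good} if $S$ has finite index in $S_U$ and $\delta(S)$ has
finite index in $L$. The basis of Theorem~\ref{flag} gives a good frame, because
$g\GL_n(\Z)g^{-1}$ is commensurable with $\GL_n(\Z)$ and $T$ is finite.

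The following procedure stops exactly when the frame is good. Take the generators
of $S_U$ from Proposition~\ref{DG}, and enumerate the left cosets of $S$ in $S_U$
using the membership test for $A$. If this stops, we have coset representatives
$\sigma_1,\dots,\sigma_e$ and Schreier generators $s_1,\dots,s_h$ for $S$. Write
the $\delta(s_i)$ as words in the generators of a standard finite presentation of
$L$, and run the Todd--Coxeter procedure for $\delta(S)\le L$. There are
countably many frames, so by running the procedure on all of them in parallel we
find a good one. We fix it.

The coset table decides membership in $\delta(S)$. The Reidemeister--Schreier
method gives a finite presentation of $\delta(S)$, which Tietze transformations
turn into a presentation on the $\delta(s_i)$ \cite{si}. So $S$ is known modulo
$\ker\delta$.

Next we join $\ker\delta$ to $\IA(G)$ by abelian steps in $A$. For $1\le j\le k$,
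let $A_j$ consist of the $\phi\in A$ for which the $(a,b)$ block of
$g\bar\phi g^{-1}-I$ is zero whenever $b-a<j$. These are normal subgroups of $A$,
with $A_1=\ker\delta$ and $A_k=\{\phi\in A\ |\ \bar\phi=I\}$. The blocks with
$b-a=j$ define a homomorphism from $A_j$ to a free abelian group of finite rank,
with kernel $A_{j+1}$. Finally, $\phi\mapsto\phi_*-\mathrm{id}$ maps $A_k$ to the
finite group $\Hom(H_1(G;\Z),T)$. This map is a homomorphism because $A$ acts
trivially on $T$, and its kernel is $\IA(G)$.

The given chain from $\IA(G)$ to $N$ consists of abelian steps in $A$ as well. By
repeated use of Lemma~\ref{step}, the group $S$ is known modulo $N$. An
automorphism $\phi$ lies in $S_UN$ if and only if, for some $i$, the element
$\sigma_i^{-1}\phi$ lies in $A$ and then in $SN$. This proves (2).

For (1), run the same argument with $\GL_n(\Z)$ in place of $\Aut(G)$ and $\La_U$
in place of $S_U$, and without the condition on $T$. The group $A_k$ is then
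trivial.
\end{proof}

\section{The algorithms}\label{algsec}

For the second part of Theorem~\ref{main}, we need a replacement for
Proposition~\ref{johnson}.

\begin{lem}\label{polycyclic}
Let $N\le\IA(G)$ be a normal subgroup of $\Aut(G)$ with $\IA(G)/N$ polycyclic.
Then $\IA(G)$ is joined to $N$ by a chain of abelian steps in $\Aut(G)$.
\end{lem}

\begin{proof}
Let $\IA(G)=N_0\ge\dots\ge N_l=N$ be the preimage of the derived series of
$\IA(G)/N$. The $N_i$ are normal in $\Aut(G)$, and the groups $N_i/N_{i+1}$ are
finitely generated and abelian. We have to evaluate the projection
$N_i\to N_i/N_{i+1}$.

The group $\Aut(G)/\IA(G)$ maps with finite kernel onto the group $\La_U$ of the
empty pattern, which is finitely presented by the proof of
Theorem~\ref{member}(1). Hence $\Aut(G)/N_{i+1}$ is finitely presented. As
$\Aut(G)$ is finitely generated, $N_{i+1}$ is the normal closure of a finite set
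$Z$. Fix $Z$, and fix elements $b_1,\dots,b_u$ of $N_i$ whose images generate
$N_i/N_{i+1}$. Given $\phi\in N_i$, enumerate the products of a word in the $b_j$
with conjugates of elements of $Z^{\pm1}$, until one of them is equal to $\phi$.
The word in the $b_j$ gives the image of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each case, start with Proposition~\ref{DG}. If no automorphism carries $U$ to
$V$, the answer is no. Otherwise we get $\psi$ with $\psi U=V$, and the
automorphisms carrying $U$ to $V$ form the coset $\psi S_U$.

This coset meets a normal subgroup $N$ if and only if $\psi^{-1}\in S_UN$. So (1)
follows from Theorem~\ref{member}(2) and Proposition~\ref{johnson}, and (2)
follows from Theorem~\ref{member}(2) and Lemma~\ref{polycyclic}.

For (3), we must decide whether $\rho(\lambda)p=\rho(\bar\psi)^{-1}q$ for some
$\lambda\in\La_U$. We use two algorithms of Grunewald and Segal \cite{gs}. Let
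$\bG\le\GL_n$ be an algebraic group given by equations over $\Q$, and let
$\bG_\Z=\bG\cap\GL_n(\Z)$. Their Algorithm~B computes a finite generating set of
$\bG_\Z$. Their Algorithm~A takes a subgroup of finite index of $\bG_\Z$, given
by a membership test and a bound on the index. It decides whether two rational
vectors in a representation of $\bG$ over $\Q$ lie in the same orbit of this
subgroup.

Take for $\bG$ the Zariski closure of $\La_U$. Its equations can be computed from
generators of $\La_U$ \cite{djk}. Theorem~\ref{member}(1) gives a membership test
for $\La_U$. With this test and the generators of $\bG_\Z$, we enumerate the
cosets of $\La_U$ in $\bG_\Z$. The enumeration stops by Theorem~\ref{arith}, and
it gives the index. So Algorithm~A applies to $\La_U$, which proves (3).
\end{proof}

Taking $p=q$ in (3) solves Whitehead's problem for the preimage in $\Aut(F_n)$ of
the stabilizer of any rational tensor. One cannot replace this stabilizer by an
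arbitrary finitely generated subgroup of $\GL_n(\Z)$. Indeed, for $n\ge4$ the
group $\GL_n(\Z)$ contains $F_2\times F_2$, and hence a finitely generated
subgroup with unsolvable membership problem \cite{mi}. Its preimage is a finitely
generated group between $\IA_n$ and $\Aut(F_n)$. Whitehead's problem for this
group is unsolvable, already when the first list is a basis of $F_n$.

\end{document}
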